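\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Chat}{\widehat{\Delta}}

\title[Short proofs of diameter bounds]{Short proofs of the diameter bounds for\\ almost flag and almost normal complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti and Menara proved that a normal $(d-1)$-complex with $n$ vertices and flag deficiency $p$ has diameter at most $2^p(n-d)$. Their argument relies on the theory of monotone conservative paths. We prove the full form of this theorem from the definitions, by one short induction that counts how often a path loses each vertex. The Adiprasito--Benedetti theorem is obtained along the way. We then give short proofs of the other four main theorems of Benedetti and Menara. The last of these, an interpolation between the Adiprasito--Benedetti and Kalai--Kleitman bounds, depended on a conjecture; our proof is unconditional.
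\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a pure $(d-1)$-dimensional simplicial complex $\Delta$ with $n$ vertices. Call two facets \emph{adjacent} if they differ in one vertex. This defines the \emph{dual graph} of $\Delta$, whose diameter we denote by $\diam(\Delta)$. The complex is \emph{normal} if it has a connected dual graph and so do all its links. It is \emph{flag} if every clique of its $1$-skeleton is a face.

Normal complexes need not satisfy the Hirsch bound $n-d$, even when they bound polytopes \cite{San12}. They do satisfy the quasi-polynomial bound of Kalai--Kleitman \cite{KK92} and the Larman--Barnette bound \cite{Lar70,Bar74}, which Holmes \cite{Hol16} proved in the form $2^{d-2}(n-d)$. For flag normal complexes, the Hirsch bound is a theorem of Adiprasito--Benedetti \cite{AB14}.

In a recent paper, Benedetti and Menara \cite{BM26} relate these bounds in five main theorems. We label them A--E, in their original order. The central one is Main Theorem~\ref{thm:B}, on which Main Theorems~\ref{thm:A} and~\ref{thm:D} depend, and our chief aim is to simplify its proof. We prove all five at full strength, without using any result from the literature. To shorten the statements, for integers $p\ge0$ and $x\ge1$ we put
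\[
B_p(x):=\binom{\lfloor\log_2x\rfloor+p}{p}.
\]

\medskip
\noindent{\bfseries Part I: Distance from flagness.}\par\smallskip

\textbf{(Ia) No small missing faces, except edges.} Write $\Chat$ for the clique complex of the $1$-skeleton of $\Delta$. For $k\ge1$ let $\delta_k(\Delta)$ be the largest diameter of a $k$-dimensional link in $\Delta$, and let $\delta_0(\Delta)=1$.

\begin{mainthm}\label{thm:A}
Suppose that $\Delta$ and $\Chat$ are both pure, normal and $(d-1)$-dimensional. Let $0\le k\le d-2$. If no minimal nonface $M$ of $\Delta$ has $3\le|M|\le d-k$, then
\[
\diam(\Delta)\le(n-d)\,\delta_k(\Delta).
\]
For $k\ge1$ one has
\[
\delta_k(\Delta)\le\min\Big\{\Big\lfloor\frac{\binom{n-d+k+1}{k}-(k+1)}{k}\Big\rfloor,\ 2^{k-1}(n-d),\ (n-d+1)B_k(n-d+1)\Big\},
\]
and therefore $\diam(\Delta)\le\min\{n^{k+1},\,2^{k-1}(n-d)^2,\,(n-d)(n-d+1)^{1+\log_2(k+1)}\}$.
\end{mainthm}

\textbf{(Ib) Flag links.} The \emph{flag deficiency} $\fd(\Delta)$ is the least $p\ge0$ such that all faces with at least $p$ vertices have flag links. If we ask instead that each of these links be flag or of dimension at most $1$, the least such $p$ is denoted by $\fd^*(\Delta)$.

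\begin{mainthm}\label{thm:B}
If $\Delta$ is normal and $d\ge2$, then
\[
\diam(\Delta)\le2^{\fd^*(\Delta)}(n-d)\le2^{\min\{\fd(\Delta),\,d-2\}}(n-d).
\]
Thus $\diam(\Delta)\le2^{d-2}(n-d)$ always, and $\diam(\Delta)\le2(n-d)$ if all vertex links are flag.
\end{mainthm}

This refines an interpolation due to Novik \cite[Thm.~3.9]{LMS17}. Both earlier proofs use the monotone conservative paths of Labb\'e, Manneville and Santos \cite{LMS17}, which are defined through admissible orderings of facets and recursive vectors of distances. One must show that such paths exist, that they split into blocks which are paths of the same kind in vertex links, that each vertex contributes to at most two blocks, and, by a further double induction, that in flag complexes they never revisit a vertex.

Our proof replaces all of these steps with one. To reach a set $S$ of vertices, we first reach a vertex $x$ in the neighborhood of $S$, and then finish inside the link of $x$. The induction hypothesis is that every vertex is lost at most $c=2^{\fd^*(\Delta)}$ times, and every neighbor of the vertex of arrival at most $\lfloor c/2\rfloor$ times. The second leg loses only neighbors of $x$, each at most $\lceil c/2\rceil$ times, so the total stays within $c$.

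The idea of aiming at a set of vertices and recursing in links is due to Adiprasito--Benedetti, and unwinding our induction gives essentially their combinatorial segments (see \cite[\S3]{AB14} and the exposition in \cite[\S4.3]{San13}). For $c=1$, our condition on neighbors is a form of their key lemma. The simplification comes from stating that condition for all $c$ and inducting on the target set. The path then never has to be analyzed after it is built.

\medskip
\textbf{(Ic) Minimal nonfaces with few overlaps.} The third bound does not assume normality.

\begin{mainthm}\label{thm:C}
Suppose that $\Delta$ has a connected dual graph. Let $X$ be a set of $g$ vertices that contains the intersection of any two distinct minimal nonfaces, and let $\kappa$ be the number of sets of the form $F\cap X$ with $F$ a facet. Then
\[
\diam(\Delta)\le\kappa(n-d+1)-1\le2^g(n-d+1)-1.
\]
\end{mainthm}

In \cite{BM26} the facets with a given intersection with $X$ are described as a join of simplex boundaries and a simplex. We need only a single exchange of vertices.

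\bigskip
\noindent{\bfseries Part II: Distance from normality.}\par\smallskip

By a \emph{$q$-face} we mean a face with $q$ vertices; their number is $f_{q-1}(\Delta)$. Following \cite{BM26}, we call $\Delta$ \emph{$q$-normal} if the links of all faces with at least $q$ vertices have connected dual graphs, and we put
\[
\mu_q:=\frac{f_{q-1}(\Delta)-\binom dq}{\binom{d-1}{q-1}}.
\]

\begin{mainthm}\label{thm:D}
Let $1\le q\le d-1$, and let $\Delta$ be $q$-normal with connected dual graph. With $h=\max\{0,\min\{\fd(\Delta)-q,\,d-q-2\}\}$, one has
\[
\diam(\Delta)\le3\min\big\{2^h\mu_q,\ (\mu_q+1)B_{d-q-1}(n-d+1)\big\}.
\]
\end{mainthm}

The last theorem is proved in \cite{BM26} under a conjecture on flag layered families. We remove that assumption.

\begin{mainthm}\label{thm:E}
Suppose that $\Delta$ has a connected dual graph and that $\fd(\Delta)\le p$.
\begin{enumerate}[label=\textup{(\alph*)}]
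\item For normal $\Delta$, one has $\diam(\Delta)<(n-d+1)B_p(n-d+1)$.
\item For $q$-normal $\Delta$, where $1\le q\le d-1$, one has
\[
\diam(\Delta)<3(\mu_q+1)B_{p'}(n-d+1),\qquad p'=\max\{p-q,0\}.
\]
\end{enumerate}
\end{mainthm}

\textbf{Organization.} The whole proof of Main Theorem~\ref{thm:B} is in Section~\ref{sec:B}. Section~\ref{sec:KK} contains the Kalai--Kleitman recursion. The remaining theorems are treated in Sections~\ref{sec:A}--\ref{sec:DE}, and Section~\ref{sec:Q} has two questions.

\section{Distance from flagness: proof of Main Theorem~\ref{thm:B}}\label{sec:B}

\textbf{Notation.} All complexes are finite and pure, and $V$ is the vertex set of $\Delta$. The \emph{link} of a face $\sigma$ is $\lk\sigma=\{\tau\subseteq V\setminus\sigma:\tau\cup\sigma\in\Delta\}$. Links inherit normality and flagness. The link of $\tau$ in $\lk\sigma$ is $\lk(\sigma\cup\tau)$, so
\begin{equation}\label{eq:fd}
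\fd(\lk\sigma)\le\max\{\fd(\Delta)-|\sigma|,\,0\},\quad\text{and likewise for }\fd^*.
\end{equation}
Complexes of dimension at most $0$ are flag. Hence
\begin{equation}\label{eq:dim}
\fd(\Delta)\le d-1,\qquad \fd^*(\Delta)\le\min\{\fd(\Delta),\,\max\{d-2,0\}\}.
\end{equation}

The \emph{neighbors} of a vertex $x$ are the vertices joined to it by an edge. They form the vertex set $N(x)$ of $\lk x$. A \emph{path} is a sequence of facets $F_0,\dots,F_\ell$, possibly with repetitions, in which consecutive facets are adjacent. Its $i$-th step \emph{drops} the unique vertex of $F_{i-1}\setminus F_i$. We regard a path in $\lk\sigma$ as a path in $\Delta$ by adding $\sigma$ to each facet; this does not change what is dropped. A \emph{graph} is a $1$-dimensional complex.

\begin{theorem}\label{thm:drops}
Let $\Delta$ be normal and $c=2^{\fd^*(\Delta)}$. Let $F$ be a facet and $\emptyset\ne S\subseteq V$. Call a path \emph{good} if it drops every vertex at most $c$ times and drops no vertex of $S$.
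\begin{enumerate}[label=\textup{(\alph*)}]
\item For some $s\in S$ there is a good path from $F$ to a facet containing $s$ which, unless $\Delta$ is a non-flag graph, drops each neighbor of $s$ at most $\lfloor c/2\rfloor$ times.
\item If $S$ is a facet, there is a good path from $F$ to $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $d=1$ or that $\Delta$ is a non-flag graph. The clause on neighbors is then void. Take a shortest path from $F$ to a facet meeting $S$ in (a), or to $S$ in (b). Facets with a common vertex are equal or adjacent, so a dropped vertex never returns, and the path is good.

In all other cases $d\ge2$, and $\Delta$ is flag if $c=1$. We use induction on $d$ and, for fixed $\Delta$, on $|V\setminus S|$. By \eqref{eq:fd}, every vertex $x$ satisfies $2^{\fd^*(\lk x)}\le\lceil c/2\rceil$.

(a) If $S=V$, take the path of length zero. Otherwise let $S^+$ consist of $S$ and all neighbors of its elements. The $1$-skeleton is connected, so $S^+\supsetneq S$. Part (a) for $S^+$ gives a path $P$ from $F$ to a facet $H$, with vertex of arrival $x\in H\cap S^+$. If $x\in S$, then $P$ is the required path. If not, then $S\cap N(x)\ne\emptyset$. Part (a) in $\lk x$, for the facet $H\setminus x$ and the set $S\cap N(x)$, gives a path $Q$ with vertex of arrival $s\in S\cap N(x)$. The number of times each path drops a vertex $v$ is at most the following:
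\begin{equation}\label{eq:table}
\begin{array}{c|cc}
 & v\in N(x) & v\notin N(x)\\ \hline
P & \lfloor c/2\rfloor & c\\
Q & \lceil c/2\rceil & 0
\end{array}
\end{equation}
Both columns sum to $c$, and neither path drops a vertex of $S$. So $P$ followed by $Q$ is good.

Now let $v$ be a neighbor of $s$. Since $v\in S^+$, it is not dropped by $P$. To bound its drops in $Q$ we may assume $v\in N(x)$. If $c\ge2$, then $\lceil c/2\rceil=\lfloor c/2\rfloor$ and \eqref{eq:table} suffices. If $c=1$, then $\Delta$ is flag, so the clique $\{x,s,v\}$ is a face. Hence $v$ is a neighbor of $s$ in the flag complex $\lk x$, and by induction $Q$ does not drop it.

(b) Let $P$ be the path from (a), ending at a facet $H$ with vertex of arrival $x\in S$. Part (b) in $\lk x$ gives a path $Q$ from $H\setminus x$ to $S\setminus x$. Again \eqref{eq:table} holds and no vertex of $S$ is dropped, so $P$ followed by $Q$ is good.
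\end{proof}

\begin{proof}[\bf Proof of Main Theorem~\ref{thm:B}]
Join any two facets $F$ and $S$ by a good path. Each step drops one of the $n-d$ vertices outside $S$, and each of these is dropped at most $2^{\fd^*(\Delta)}$ times. This proves the first inequality. The second is \eqref{eq:dim}.
\end{proof}

\begin{corollary}[Adiprasito--Benedetti]\label{cor:AB}
Any two facets of a flag normal complex are joined by a path in which every step brings in a vertex not seen before.
\end{corollary}

\begin{proof}
Take the path of Theorem~\ref{thm:drops}(b), where $c=1$. A dropped vertex that returned would either be dropped a second time or lie in $S$.
\end{proof}

\section{Height functions and a flag version of Kalai--Kleitman}\label{sec:KK}

We use the halving argument of \cite{KK92}, with Todd's shift by $d$ \cite{Tod14}, and stop it at flag links as proposed in \cite[Lemma~7.2]{BM26}. There the recursion passes to ranges of layers. These need not be normal complexes, and the base case is left as a conjecture. We keep the whole link and shrink only an interval of heights. The base case then follows from Corollary~\ref{cor:AB}, because the property stated there passes to subpaths.

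A \emph{height function} assigns an integer to each facet, so that the heights of adjacent facets differ by at most $1$. For an interval $I$ of integers, let $V_I$ be the union of the facets with height in $I$.

\begin{lemma}\label{lem:KK}
Let $\Delta$ be a normal complex with a height function and with $\fd(\Delta)\le p$. Let $I$ be an interval of integers, all of which occur as heights. If $|V_I|<d+x$ for an integer $x\ge1$, then $|I|\le xB_p(x)$.
\end{lemma}

\begin{proof}
We use induction on $p+x$, and may assume $I\ne\emptyset$. If $x=1$, only one facet has its height in $I$, so $|I|=1$.

If $\Delta$ is flag, join a facet of height $\min I$ to one of height $\max I$ as in Corollary~\ref{cor:AB}. End this path at its first facet of height $\max I$, and then start it at its last remaining facet of height $\min I$. The resulting subpath has all its heights in $I$ and at least $|I|-1$ steps, each bringing in a new vertex. Thus $d+|I|-1\le|V_I|$, and so $|I|\le x$.

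Otherwise $p\ge1$, $d\ge2$ and $x\ge2$. Put $y=\lfloor x/2\rfloor$. Let $I'$ and $I''$ be the longest initial and final segments of $I$, possibly empty, with $|V_{I'}|<d+y$ and $|V_{I''}|<d+y$. By induction, each has at most $yB_p(y)$ elements.

Let $J=I\setminus(I'\cup I'')$. We claim that $|J|\le xB_{p-1}(x)$. Suppose $J=[i,j]$ is nonempty. By maximality, $V_{I'\cup\{i\}}$ and $V_{I''\cup\{j\}}$ each have at least $d+y$ elements. As $2(d+y)\ge d+x>|V_I|$, they share a vertex $v$. Give the facets of $\lk v$ the heights they inherit from $\Delta$. Some height is at most $i$, some is at least $j$, and the dual graph is connected, so all of $J$ occurs. The facets of $\lk v$ with height in $J$ lie in $V_I\setminus v$, which has fewer than $(d-1)+x$ elements. Since $\fd(\lk v)\le p-1$, the claim follows by induction.

With $L=\lfloor\log_2x\rfloor=\lfloor\log_2y\rfloor+1$, we conclude that
\[
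|I|\le2y\binom{L+p-1}{p}+x\binom{L+p-1}{p-1}\le x\binom{L+p}{p}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Main Theorem~\ref{thm:E}(a)]
Choose two facets at distance $\diam(\Delta)$, and let the height be the distance from the first. Apply Lemma~\ref{lem:KK} with $I=[0,\diam(\Delta)]$ and $x=n-d+1$.
\end{proof}

\section{Distance from flagness: proof of Main Theorem~\ref{thm:A}}\label{sec:A}

A \emph{chain} from a facet $F$ to a facet $G$ is a sequence of faces $\sigma_1,\dots,\sigma_\ell$ with $\ell\ge1$, $\sigma_1\subseteq F$, $\sigma_\ell\subseteq G$, and $\sigma_i\cup\sigma_{i+1}\in\Delta$ for $i<\ell$. Extend each $\sigma_i\cup\sigma_{i+1}$ to a facet $H_i$, and put $H_0=F$ and $H_\ell=G$. Then $H_{i-1}$ and $H_i$ both contain $\sigma_i$, so
\begin{equation}\label{eq:chain}
\dist(F,G)\le\sum_{i=1}^\ell\diam(\lk\sigma_i).
\end{equation}
The following deduction is a condensed form of the one in \cite[\S3]{BM26}.

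\begin{proof}[\bf Proof of Main Theorem~\ref{thm:A}]
Let $F\ne G$ be facets of $\Delta$. By Main Theorem~\ref{thm:B}, the flag complex $\Chat$ has a path $F=F_0,\dots,F_\ell=G$ with $\ell\le n-d$. Choose $\sigma_1\subseteq F_0\cap F_1$ of size $d-k-1$. Given $\sigma_i\subseteq F_i$ with $i<\ell$, at most one of its vertices lies outside $F_i\cap F_{i+1}$. Exchanging that vertex if necessary, we get $\sigma_{i+1}\subseteq F_i\cap F_{i+1}$ of the same size. The set $\sigma_i\cup\sigma_{i+1}\subseteq F_i$ is a clique with at most $d-k$ vertices, so it contains no minimal nonface of $\Delta$. Thus the $\sigma_i$ form a chain in $\Delta$, and \eqref{eq:chain} gives $\dist(F,G)\le(n-d)\delta_k(\Delta)$.

Now let $k\ge1$, and let $K$ be a $k$-dimensional link. It is normal and has at most $n-d+k+1$ vertices. On a shortest path in $K$, only consecutive facets share a set of $k$ vertices. So the first facet contains $k+1$ such sets, and each later facet contains $k$ new ones. Hence
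\[
k+1+k\diam(K)\le\binom{n-d+k+1}{k},
\]
which is the first bound on $\delta_k(\Delta)$. The other two are Main Theorems~\ref{thm:B} and~\ref{thm:E}(a) for $K$, as $\fd(K)\le k$. The final assertion follows from $\binom{n-d+k+1}{k}\le n^k$ and
\[
B_k(x)=\prod_{j=1}^{\lfloor\log_2x\rfloor}\frac{k+j}{j}\le(k+1)^{\log_2x}=x^{\log_2(k+1)}.\qedhere
\]
\end{proof}

\section{Distance from flagness: proof of Main Theorem~\ref{thm:C}}\label{sec:C}

We imitate the exchange along a fundamental circuit in a matroid.

\begin{proof}[\bf Proof of Main Theorem~\ref{thm:C}]
Let $F\ne G$ be facets with $F\cap X=G\cap X$, and pick $v\in G\setminus F$. Every minimal nonface inside the nonface $F\cup v$ contains $v$. Since $v\notin X$, there is exactly one, say $M$. Pick $u\in M\setminus G$. Then $u\in F\setminus G$, so $u\notin X$. The set $(F\cup v)\setminus u$ contains no minimal nonface. It is therefore a facet adjacent to $F$, with the same intersection with $X$ and with one more vertex in $G$. Iterating gives $\dist(F,G)\le|G\setminus F|\le n-d$.

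It follows that a shortest path has at most $n-d+1$ facets with any given intersection with $X$. So it has at most $\kappa(n-d+1)$ facets in all, and $\kappa\le2^g$.
\end{proof}

\section{Distance from normality: proofs of Main Theorems~\ref{thm:D} and~\ref{thm:E}}\label{sec:DE}

In this section $\Delta$ is $q$-normal with connected dual graph, and $1\le q\le d-1$. The link of a $q$-face $\sigma$ is then normal, with facets of size $d-q$. Write its number of vertices as $(d-q)+e(\sigma)$, so that $0\le e(\sigma)\le n-d$.

The face count below is taken from \cite[Lemma~6.1]{BM26}. In place of the layers and blocks used there, we adapt the familiar fact that a vertex of a graph has at most three neighbors on a geodesic.

\begin{lemma}\label{lem:chain}
Any two facets are joined by a chain of $q$-faces $\sigma_1,\dots,\sigma_\ell$ such that
\[
\sum_{i=1}^\ell\big(e(\sigma_i)+\varepsilon\big)\le3(\mu_q+\varepsilon)\qquad\text{for }\varepsilon\in\{0,1\}.
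\]
\end{lemma}

\begin{proof}
Chains of $q$-faces exist, because the dual graph is connected and adjacent facets share a $q$-face. Take a shortest one. Let $T_i$ be the set of $q$-faces $\tau$ with $\tau\cup\sigma_i\in\Delta$. If $\tau\in T_i\cap T_j$ with $j\ge i+3$, then replacing $\sigma_{i+1},\dots,\sigma_{j-1}$ by $\tau$ shortens the chain. Hence $\sum_i|T_i|\le3f_{q-1}(\Delta)$.

Put $a=\binom dq$ and $b=\binom{d-1}{q-1}$, so that $f_{q-1}(\Delta)=a+b\mu_q$. The facets containing $\sigma_i$ cover $d+e(\sigma_i)$ vertices. List them so that each, except the first, is adjacent to an earlier one. The first contains $a$ of the $q$-faces. Exactly $e(\sigma_i)$ of the others bring in a new vertex, and with it $b$ new $q$-faces. So $|T_i|\ge a+b\,e(\sigma_i)$, and therefore
\[
e(\sigma_i)\le\mu_q\quad\text{for all }i,\qquad\quad\sum_{i=1}^\ell\Big(e(\sigma_i)+\frac ab\Big)\le3\Big(\mu_q+\frac ab\Big).
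\]
If $\ell\le3$, the first inequality proves the lemma. If $\ell>3$, note that $a/b=d/q>\varepsilon$, and subtract $\ell(a/b-\varepsilon)\ge3(a/b-\varepsilon)$ from the second.
\end{proof}

\begin{proof}[\bf Proof of Main Theorems~\ref{thm:D} and~\ref{thm:E}(b)]
Let $\sigma$ be a $q$-face, and let $\fd(\Delta)\le p$. By \eqref{eq:fd} and \eqref{eq:dim} we have $\fd^*(\lk\sigma)\le h$ and $\fd(\lk\sigma)\le p'$. Main Theorems~\ref{thm:B} and~\ref{thm:E}(a) give
\[
\diam(\lk\sigma)\le2^he(\sigma),\qquad\diam(\lk\sigma)<\big(e(\sigma)+1\big)B_{p'}(n-d+1);
\]
the first inequality is trivial when $\lk\sigma$ has dimension $0$. Insert these into \eqref{eq:chain}, for the chain of Lemma~\ref{lem:chain}. The case $\varepsilon=0$ yields $\diam(\Delta)\le3\cdot2^h\mu_q$, and the case $\varepsilon=1$ yields Main Theorem~\ref{thm:E}(b). The remaining bound of Main Theorem~\ref{thm:D} is the case $p=d-1$ of the latter.
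\end{proof}

\begin{remark}
We have bypassed \cite[Conjecture~7.1]{BM26}, and we make no claim that it is true. It concerns abstract layered families, whereas Lemma~\ref{lem:KK} treats only the layers of a height function on a normal complex.
\end{remark}

\section{Questions}\label{sec:Q}

\begin{question}
If $\Delta$ is normal and all its vertex links are flag, Theorem~\ref{thm:drops} allows two drops per vertex. What is the least constant $C$ such that all these complexes satisfy $\diam(\Delta)\le C(n-d)$? Benedetti and Menara \cite[\S9]{BM26} ask whether $C=1$.
\end{question}

\begin{question}
Can the factor $3$ in the bound $3\cdot2^h\mu_q$ of Main Theorem~\ref{thm:D} be lowered to $2$? For $q=1$ this follows from Main Theorem~\ref{thm:B}.
\end{question}

\end{document}
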